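\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}{\par\smallskip\noindent$\bullet$\ }

\begin{document}
\title{A Short Proof of Non--Ergodicity\\ in Poisson Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauf and Schumacher showed that classical motion in a smooth Poisson
potential on $\bR^d$ is almost surely not ergodic at any given energy.
We give a simpler proof, which treats all energies simultaneously.
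\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Randomly placed scatterers might be expected to spread a classical
particle over its whole energy surface. Soft scatterers, however, can
overlap, and a rare cluster of them can hold the particle forever.

Knauf and Schumacher \cite[Theorem 7.1]{KS14} proved that for smooth,
compactly supported single site potentials at the points of a Poisson
process, the motion is almost surely not ergodic. Their theorem has no
restriction on the dimension, on the energy, or on the signs of the
potentials. We reprove it in this generality (Theorem~\ref{thm:main}).
The results of \cite{KS14} on Anosov flows and on coulombic potentials
are independent of it and are not considered here.

The plan of constructing one confining cluster and then applying the
Borel--Cantelli lemma is taken from \cite{KS14}. So is the distinction of
cases by the sign of the integral $I$ of a single site potential $W$.
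In that article a radial potential is approximated by means of a
transport map and a coupled limit of lattice spacing and length scale.
For $I>0$ this yields a barrier. For $I<0$ it yields an elliptic periodic
orbit to which KAM theory is applied, with further modifications for small
energies and for $d\ge3$. For $I=0$ the Radon transform is used to build
two curved mirrors, and KAM theory is applied a second time.

Three observations shorten the argument.
\begin{enumerate}
\item By the law of large numbers, the potential is somewhere close to a
large multiple of $W*\mu$, for any compactly supported probability measure
$\mu$. This replaces the approximation scheme. As the multiple can be
taken arbitrarily large, the size of the energy plays no role.
\item One long plane wave gives a barrier for all $I\ge0$. So the case
$I=0$ needs neither mirrors nor KAM theory.
\item For $I<0$ a single model with explicit action variables serves for
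all $d\ge2$ and all positive energies. No normal form at a periodic orbit
is needed.
\end{enumerate}
The only deep tool is the classical KAM theorem \cite{Po82}, on which
\cite{KS14} relies as well. It is applied once, and its hypotheses are
verified by direct calculation. No result of \cite{KS14} is used in the
proof.

Our model is a variant of the one suggested in \cite{KS14}, a planar
central force together with transverse anharmonic oscillators.
For gaussian potentials, Enciso, Peralta-Salas and Romaniega \cite{EPR24}
obtained invariant tori in a certain energy interval. They, too, start from
a separable Hamiltonian that is linear in one action. That KAM theory at
fixed energy can be deduced from the ordinary KAM theorem is known, see
\cite{BH91}. For this step we use the classical device, usually attributed
to Poincar\'e, of replacing a Hamiltonian by a function of itself.

The article is organized as follows. Section~\ref{sec:poisson} contains the
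setting and the probabilistic part of the proof. In Section~\ref{sec:main}
the theorem is stated and all cases but one are settled by elementary
means. The remaining case is the subject of Section~\ref{sec:tori}.

\section{Poisson Potentials}\label{sec:poisson}

Let $d\ge1$, let $J$ be a finite set, and let
$W_j\in C_c^\infty(\bR^d,\bR)$ for $j\in J$. By $\beta$ we denote the law of
the Poisson process $\omega\subseteq\bR^d\times J$ whose points of mark $j$
have constant intensity $\rho_j\ge0$. Potential and Hamiltonian are
\[
 V_\omega(q):=\sum_{(x,j)\in\omega}W_j(q-x),\qquad
 H_\omega(p,q):=\tfrac12|p|^2+V_\omega(q).
\]
Marks with $\rho_j=0$ almost surely do not occur, and we remove them from
$J$. We write $B_R(z)$ for open balls, and $B_R:=B_R(0)$. After rescaling
length and time by a common factor, we may assume
\[
 \supp W_j\subseteq B_1\qquad(j\in J).
\]
The norm $\|f\|_{C^k(C)}$ is the supremum of $|\partial^\alpha f(q)|$ over
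$q\in C$ and $|\alpha|\le k$.

The critical points of $H_\omega$ are rest points of the motion. Away from
them, the energy surface $\Sigma_{E,\omega}:=H_\omega^{-1}(E)$ is a smooth
hypersurface and carries the \emph{Liouville measure}, that is, surface
measure divided by $|\nabla H_\omega|$. We do not assume that $E$ is a
regular value. A set is \emph{invariant} if it is a union of maximal orbits.
The motion on $\Sigma_{E,\omega}$ is \emph{not ergodic} if there are two
disjoint measurable invariant subsets of positive measure.

Randomness enters only through the following lemma. As usual,
$W*\mu(q):=\int W(q-x)\,d\mu(x)$.

\begin{lemma}\label{lem:cluster}
Let $W=W_j$ for some $j\in J$, let $\mu$ be a compactly supported
probability measure on $\bR^d$, and let $k\in\bN_0$ and $R,\vep>0$.
For every sufficiently large $N\in\bN$ there is $\beta$--a.s.\ an unbounded
set of points $z\in\bR^d$ with
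\begin{gather}
 \bigl\|N^{-1}V_\omega(z+\cdot)-W*\mu\bigr\|_{C^k(B_R)}<\vep,
 \label{eq:near}\\
 V_\omega(z+q)=0\qquad\bigl(q\in B_R,\ \dist(q,\supp\mu)\ge1\bigr).
 \label{eq:zero}
\end{gather}
\end{lemma}

\begin{proof}
We may enlarge $R$, so assume $\supp\mu\subseteq B_R$.

\step Sample $x_1,x_2,\ldots\in\supp\mu$ independently with law $\mu$.
By the strong law of large numbers, almost every sample satisfies
\[
 \lim_{N\to\infty}\frac1N\sum_{i=1}^N\partial^\alpha W(q-x_i)
 =\partial^\alpha(W*\mu)(q)\qquad(q\in\mathbb Q^d,\ |\alpha|\le k).
\]
Fix such a sample. The functions involved have a common Lipschitz constant,
so the convergence is uniform on $B_R$. Let $N$ be so large that the error
in $C^k(B_R)$ is less than $\vep/2$.

\step Choose $\eta\in(0,1)$ with $\supp W\subseteq B_{1-\eta}$ and
$\|W(\cdot-y)-W\|_{C^k(\bR^d)}<\vep/2$ for $|y|<\eta$. Consider the event
that $\omega$ has exactly $N$ points in $B_{R+1}(z)\times J$, and that these
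can be listed as $(z+y_i,j)$ with $|y_i-x_i|<\eta$. On this event
\[
 V_\omega(z+q)=\sum_{i=1}^NW(q-y_i)\qquad(q\in B_R),
\]
so \eqref{eq:near} and \eqref{eq:zero} hold.

\step Given their number and marks, the Poisson points in a ball are
independent and uniformly distributed. Hence the event has positive
probability, the same for all $z$. For $z\in(2R+2)\bZ^d$ the balls
$B_{R+1}(z)$ are disjoint, so the events are independent. By the
Borel--Cantelli lemma, infinitely many of them occur $\beta$--a.s.
\end{proof}

\section{No Ergodicity at Any Energy}\label{sec:main}

If all $W_j$ are non--negative and $E\le0$, then there is no motion.
For $E<0$ the energy surface is empty. For $E=0$ it consists of rest points,
so that every subset is invariant, and only a measure concentrated in one
point could be ergodic. We call these energies \emph{degenerate}.
If some $W_j$ takes a negative value, then no energy is degenerate.

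\begin{theorem}\label{thm:main}
For $\beta$--almost every $\omega$ and all non--degenerate $E\in\bR$,
the motion on $\Sigma_{E,\omega}$ is not ergodic.
\end{theorem}

\noindent{\bf Plan of the proof and first reductions}

\step It suffices to fix $M\in\bN$ and to find a set of full measure that
works for all $|E|\le M$. Afterwards we intersect these countably many sets.

\step Let $E>0$. If all $W_j$ vanish, then $p$ is conserved. If $d=1$ and
all $W_j\le0$, then $p$ never vanishes on $\Sigma_{E,\omega}$. In both cases
$\{p_1>0\}$ and $\{p_1<0\}$ are invariant sets of positive measure.

\step In all other situations one of the following holds for a suitable
$W=W_j$, with $I:=\int_{\bR^d}W(y)\,dy$:
\begin{enumerate}
\item[(a)] $E\le0$, and $W$ takes a negative value;
\item[(b)] $E>0$, $d=1$, and $W$ takes a positive value;
\item[(c)] $E>0$, $d\ge2$, $W\not\equiv0$ and $I\ge0$;
\item[(d)] $E>0$, $d\ge2$ and $I<0$.
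\end{enumerate}
By a \emph{trap over} $C\subseteq\bR^d$ we mean an invariant subset of an
energy surface that has positive Liouville measure and lies in
$\bR^d\times C$. In each of the four cases we find $R>0$ and traps over
$B_R(z)$ for an unbounded set of centres $z$. Infinitely many of these traps
are disjoint, which proves the theorem.

\step In cases (a)--(c) we use a \emph{barrier at $z$}, meaning that
\begin{equation}\label{eq:barrier}
 V_\omega\ge E\ \text{ near }\partial B_2(z),\qquad
 V_\omega<E\ \text{ somewhere in }B_2(z).
\end{equation}
Then the part of $\Sigma_{E,\omega}$ over $B_2(z)$ is a trap. Indeed, if
$(p,q)\in\Sigma_{E,\omega}$ and $q\in\partial B_2(z)$, then $p=0$ and $q$ is
a local minimum of $V_\omega$. So $(p,q)$ is a rest point, and no other orbit
reaches it. This gives invariance. The measure is positive, since the points
over $B_2(z)\cap\{V_\omega<E\}$ are regular and form a non--empty open subset
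of $\Sigma_{E,\omega}$.

\begin{proof}[Proof (Case (a))]
Choose $y\in B_1$ with $W(y)=:-2\vep<0$. We apply Lemma~\ref{lem:cluster}
with $\mu=\delta_0$, $k=0$, $R=3$ and $N>M/\vep$. At each of the resulting
points $z$, and for all $E\in[-M,0]$,
\[
 V_\omega(z+y)<-N\vep<E,\qquad V_\omega(z+q)=0\ge E\quad(1\le|q|<3).
\]
This is \eqref{eq:barrier}.
\end{proof}

\begin{proof}[Proof (Cases (b) and (c))]
It is enough to find a probability measure $\mu$ with
\begin{equation}\label{eq:shell}
 \supp\mu\subseteq S:=\{x\in\bR^d\mid1\le|x|\le3\},\qquad
 W*\mu>0\ \text{ on }\partial B_2 .
\end{equation}
Namely, let $2\vep$ be the minimum of $W*\mu$ on $\partial B_2$, and apply
Lemma~\ref{lem:cluster} with $k=0$, $R=3$ and $N>M/\vep$. Then
$V_\omega>M$ on $\partial B_2(z)$ and $V_\omega(z)=0$. So
\eqref{eq:barrier} holds for all $E\in(0,M]$.

\step In case (b) choose $y\in(-1,1)$ with $W(y)>0$, and put
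$\mu:=\frac12(\delta_{2-y}+\delta_{-2-y})$. Then
$W*\mu(\pm2)=\frac12W(y)>0$.

\step In case (c) the Fourier transform
$\widehat W(\xi):=\int W(y)e^{-i\xi\cdot y}\,dy$ is real analytic and not
identically zero. So there is a $\xi$ with $|\xi|<\frac12$ and
$\widehat W(\xi)=Ae^{i\varphi}$, where $A>0$ and $\varphi\in\bR$. Put
\[
 f(x):=\bigl(1+\cos(\xi\cdot x-\varphi)\bigr)\,\mathbf 1_S(x)\ \ge0 .
\]
For $|q|=2$ and $y\in\supp W$ we have $q-y\in S$. Therefore
\[
 \int W(y)f(q-y)\,dy
 =I+\operatorname{Re}\bigl(e^{i(\xi\cdot q-\varphi)}\widehat W(\xi)\bigr)
 =I+A\cos(\xi\cdot q)\ \ge\ A\cos1>0 .
\]
In particular $\int f>0$, and the measure with density $f/\!\int f$
satisfies \eqref{eq:shell}.
\end{proof}

\section{Invariant Tori in Negative Potentials}\label{sec:tori}

In case (d) there need not be any barrier: if all $W_j\le0$ and $E>0$, then
$\Sigma_{E,\omega}\cong S^{d-1}\times\bR^d$ is connected. Here the traps come
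from invariant tori. Throughout this section $d\ge2$, $k:=3d$ and
$\bT^d:=(\bR/2\pi\bZ)^d$.

Two classical results are used. The first is the Liouville--Arnol'd theorem
\cite[\S\S49--50]{Arn78}. A compact, connected, regular common level set of
$d$ Poisson commuting functions on $\bR^{2d}$, defined near that set, is a
torus. In a neighbourhood of it there are symplectic coordinates
$(x,\theta)$, with $\theta\in\bT^d$, in which these functions depend on $x$
alone. The actions $x_i$ are the integrals $\frac1{2\pi}\oint p\,dq$ over a
basis of cycles of the level tori.

The second is the following special case of the KAM theorem, see
\cite[Theorem A]{Po82} or \cite[Section 1]{Bou20}.

\begin{theorem}[KAM]\label{thm:kam}
Let $K_0=K_0(x)$ be real analytic, with positive definite Hessian, near a
closed ball $B\subseteq\bR^d$. If $K=K(x,\theta)$ is smooth and
$\|K-K_0\|_{C^k(B\times\bT^d)}$ is sufficiently small, then the Hamiltonian
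flow of $K$ has invariant tori in $B\times\bT^d$ whose union has positive
Lebesgue measure.
\end{theorem}

For $I<0$, clusters of translates of $W$ can imitate any \emph{negative}
potential. So we need a stable trap of energy zero in such a potential.

\begin{lemma}\label{lem:model}
There are a compact set $C\subseteq\bR^d$, a smooth function $U<0$ on a
neighbourhood of $C$, and $\delta>0$ with the following property.
If $\tilde U\in C^\infty(\bR^d,\bR)$ and $\|\tilde U-U\|_{C^k(C)}<\delta$,
then the zero energy surface of $\tilde H(p,q):=\frac12|p|^2+\tilde U(q)$
contains a trap over $C$.
\end{lemma}

\begin{proof}
Let $(r,\phi)$ be polar coordinates in the $(q_1,q_2)$--plane, with conjugate
momenta $(p_r,L)$. For $r>0$ we set
\[
 U(q):=\frac{r^2}8+\frac1{2r^2}+\sum_{m=3}^dq_m^4-(d-1),
\]
the sum being empty for $d=2$. Then
$H_0:=\frac12|p|^2+U=h+\sum_{m=3}^dh_m-(d-1)$, with
\[
 h:=\frac{p_r^2}2+\frac{L^2+1}{2r^2}+\frac{r^2}8,\qquad
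 h_m:=\frac{p_m^2}2+q_m^4 .
\]

\step\emph{The torus.}
The functions $h,L,h_3,\ldots,h_d$ Poisson commute. For fixed $L$, the only
critical point of $h$ in the $(p_r,r)$--half plane is its minimum, of value
$\frac12\sqrt{L^2+1}$, and each higher level set is a closed curve. So
\[
 T:=\{h=L=h_3=\dots=h_d=1\}
\]
is a regular level set and a product of $d$ closed curves. On $T$ we have
$H_0=0$, and $p\ne0$ because $L\ne0$. Thus $U<0$ on the projection of $T$ to
configuration space. Let $C$ be a compact neighbourhood of that projection
inside $\{r>0,\ U<0\}$.

\step\emph{The actions.}
Near $T$ the actions are $x_2=L$ and, divided by $2\pi$, the areas enclosed
by the level curves of $h$ and of the $h_m$.

The radial equation of motion gives $\frac{d^2}{dt^2}(r^2)=4h-r^2$, so every
radial oscillation has period $2\pi$. The period is the derivative of the
enclosed area with respect to $h$, and the area vanishes at the minimum.
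Hence $x_1=h-\frac12\sqrt{L^2+1}$. By scaling, the area enclosed by a level
curve of $h_m$ is proportional to $h_m^{3/4}$. So $h_m=\kappa x_m^{4/3}$ with
a constant $\kappa>0$. With $x':=(x_2,\ldots,x_d)$ we obtain
\begin{equation}\label{eq:actions}
 H_0=x_1+g(x'),\qquad
 g(x'):=\tfrac12\sqrt{x_2^2+1}+\kappa\sum_{m=3}^dx_m^{4/3}-(d-1).
\end{equation}
Let $a=(a_1,a')$ be the value of $x$ on $T$. As $a_m>0$ for $m\ge3$, the
function $g$ is real analytic near $a'$, with positive definite Hessian.

\step\emph{The perturbed energy surface.}
Choose a small $\sigma>0$, and then a small closed ball $B'$ around $a'$ on
which $|g+a_1|<\sigma$. For small enough choices the set
\[
 D:=[a_1-\sigma,a_1+\sigma]\times B'\times\bT^d
\]
lies in the domain of the coordinates and over $C$, and the stated
properties of $g$ hold on $B'$. We have $\partial_{x_1}H_0=1$, and $H_0$ has
opposite signs on the faces $x_1=a_1\pm\sigma$. So for small $\delta$ we have
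$\partial_{x_1}\tilde H>0$ on $D$, and by the implicit function theorem the
zero set of $\tilde H$ in $D$ is a smooth graph over $B'\times\bT^d$:
\[
 \Gamma=\{F=0\},\qquad F(x,\theta):=x_1+G(x',\theta).
\]
Moreover $\|G-g\|_{C^k}\to0$ as $\delta\to0$, uniformly in $\tilde U$.
We regard $F$ as a Hamiltonian on $\bR\times B'\times\bT^d$. As $\Gamma$ is a
regular level set of both $F$ and $\tilde H$, their Hamiltonian vector fields
differ on $\Gamma$ by a non--vanishing factor. So they have the same orbits
there.

\step\emph{The trap.}
The Hessian form of $K_0:=\exp(x_1+g(x'))$ is
\[
 (v_1,v')\longmapsto K_0\cdot\bigl((v_1+Dg\,v')^2+D^2g(v',v')\bigr),
\]
which is positive definite. Fix a closed ball $B$ around $a$ in the interior
of $\bR\times B'$. For small $\delta$, Theorem~\ref{thm:kam} applies to
$K:=\exp(F)$, which has the same orbits as $F$. So the compact set $\Lambda$
of all points whose $F$--orbit stays in $B\times\bT^d$ for all times has
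positive Lebesgue measure.

The flow of $F$ conserves $F$ and commutes with translations of $x_1$.
It therefore commutes with the projection
\[
 \Pi(x,\theta):=\bigl(x_1-F(x,\theta),\,x',\,\theta\bigr)
\]
onto $\Gamma$. Thus the compact set $\Pi(\Lambda)\subseteq\Gamma$ is
invariant for $F$, and hence for $\tilde H$. By Fubini's theorem it has
positive measure in the coordinates $(x',\theta)$ of $\Gamma$, in which the
Liouville measure has a positive density. So $\Pi(\Lambda)$ is a trap
over~$C$.
\end{proof}

\begin{proof}[Proof (Case (d))]
Take $C$, $U$ and $\delta$ from Lemma~\ref{lem:model}.

\step Since $I<0$, the function $U/I$ is positive near $C$. Multiplying it
by a cutoff, we get $f\in C_c^\infty(\bR^d,[0,\infty))$ with $If=U$ near $C$.
For $s\ge1$ put $b:=s^d\int f>0$, and let $\mu$ be the probability measure
with density $b^{-1}f(\cdot/s)$. Then
\[
 b\,(W*\mu)(sq)=\int W(y)\,f(q-y/s)\,dy .
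\]
As $s\to\infty$, the right hand side converges to $If(q)$, uniformly in $q$
together with each derivative. We fix $s$, and thereby $b$ and $\mu$, so that
\[
 \bigl\|b\,(W*\mu)(s\,\cdot)-U\bigr\|_{C^k(C)}<\delta/3 .
\]

\step Choose $R$ with $sC\subseteq B_R$, and apply Lemma~\ref{lem:cluster}
with $\vep:=\delta/(3bs^k)$ and $N>3bM/\delta$. Put $c:=b/N$. For each of the
resulting points $z$ and all $E\in(0,M]$, the potential
\[
 \tilde U(q):=c\,\bigl(V_\omega(z+sq)-E\bigr)
\]
satisfies $\|\tilde U-U\|_{C^k(C)}<bs^k\vep+\delta/3+cM<\delta$. By
Lemma~\ref{lem:model}, the zero energy surface of
$\tilde H=\frac12|p|^2+\tilde U$ contains a trap over $C$.

\step The affine bijection $\Psi(p,q):=(p/\sqrt c,\ z+sq)$ multiplies the
symplectic form by a constant, and $\tilde H=c\,(H_\omega\circ\Psi-E)$.
So $\Psi$ maps $\tilde H^{-1}(0)$ onto $\Sigma_{E,\omega}$, orbits to orbits,
and sets of positive Liouville measure to sets of positive Liouville measure.
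The image of the trap is a trap over $B_R(z)$. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Differentiability]
Cases (a)--(c) use Lemma~\ref{lem:cluster} only with $k=0$, together with
uniqueness of solutions of the equations of motion. They are therefore valid
for $W_j\in C_c^2(\bR^d,\bR)$. This includes the case $I=0$.
\end{remark}

\end{document}
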